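# The Decidability Border for Branching-Time Logics over Scheduled Stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extended CTL and PDL remain decidable when their operators carry visibly pushdown languages, provided that all these languages follow the same stack. We determine how far this proviso can be relaxed by scheduling several stacks. A *discipline* is a finite graph of modes, each of which says which stacks are kept, may be pushed and may be popped. Bounded context switching, bounded phases and ordered stacks are examples.

We isolate one obstruction, a *relay*, which can be detected in polynomial time, and prove a dichotomy for all disciplines. Without a relay, multi-pushdown parity games, $\mu$-calculus model checking, and satisfiability for extended CTL and PDL are decidable in elementary time. With a relay, reachability games are undecidable and satisfiability is $\Sigma^1_1$-hard. This can happen even when all computations have bounded tree-width. As an application, PDL with the programs $a^nb^n$, for the edges $(a,b)$ of a directed graph, is decidable exactly when the graph is acyclic.

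## 1 Introduction

Temporal logics need non-regular features to specify recursive procedures or unbounded buffers. Non-regular PDL [12, 13] and the Extended Computation Tree Logic of Axelsson, Hague, Kreutzer, Lange and Latte [4] obtain them by attaching formal languages to modal operators. The basic question, raised by Harel, Pnueli and Stavi, is which languages keep satisfiability decidable. The standard answer is the class of visibly pushdown languages over one fixed partition of the alphabet [4, 17]. In effect, a specification may speak about one stack.

One stack is often too few. In a pipeline, the action that takes an item from one buffer puts it into the next, so it is a pop for one language and a push for another.

Concurrent recursive programs are a second example. Two unrestricted stacks simulate a Turing machine, so one restricts the way they are scheduled [5, 16, 21]. For reachability, bounded tree-width explains why the known restrictions work [18]. For games and branching-time logics, decidability has been proved for particular restrictions [8, 19, 23], and we know of no exact criterion.

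We give such a criterion, and it is the same for both problems. We describe a restriction by a finite graph of modes and call it a *discipline*. A *relay* is a set of pairs of stacks in which either member of a pair can always be reached, while the data on the other is passed along by guessed copies.

| | no relay | relay |
|---|---|---|
| parity games, $\mu$-calculus model checking | elementary | undecidable, even for reachability games |
| winning regions | effectively recognisable | not always recognisable |
| satisfiability of extended CTL and PDL | elementary | $\Sigma^1_1$-hard |

The decidability of bounded-phase and ordered games follows in a few lines each. The criterion also gives decidable logics whose programs share no visibly pushdown alphabet, such as PDL with both $a^nb^n$ and $b^nc^n$. On the negative side, it gives a discipline with undecidable games in which no mode touches two stacks and all computations have bounded tree-width.

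Sect. 2 defines disciplines, games and logics, and Sect. 3 reviews earlier work. Sect. 4 introduces relays and states the dichotomy. It is proved for games in Sect. 5 and for satisfiability in Sect. 6. Sect. 7 lists what remains open.

## 2 Scheduled Stacks and Their Logics

A *discipline* $D$ consists of a finite nonempty set $X$ of *stacks*, a finite nonempty set of *modes* with a reflexive relation $\to$, and for each mode $p$ three sets
$$\mathit{pop}(p)\subseteq \mathit{push}(p)\subseteq \mathit{live}(p)\subseteq X .$$
A computation may stay in a mode for any number of steps. A stack that is not live is erased.

**Games.** A *$D$-system* has a finite stack alphabet $\Gamma$ and finitely many states. Each state $q$ has a mode $\mu(q)$ and a *support* $K(q)\subseteq\mathit{live}(\mu(q))$. A configuration is a pair $(q,\sigma)$ in which $\sigma:X\to\Gamma^*$ is empty outside $K(q)$. We write $\sigma|K$ for $\sigma$ with all stacks outside $K$ emptied. A rule from $q$ to $q'$ is of one of two kinds.

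- A *switch* requires $\mu(q)\to\mu(q')$. It leads from $(q,\sigma)$ to $(q',\sigma|K(q'))$.
- A *push* or *pop* of $\gamma\in\Gamma$ on $x$ has the usual effect. It requires that $q$ and $q'$ have the same mode $p$ and the same support, that this support contains $x$, and that $x\in\mathit{push}(p)$, resp. $x\in\mathit{pop}(p)$.

Emptiness tests can be simulated by marking bottom cells and recording in the state which stacks are empty. This changes neither modes nor supports.

A *$D$-game* also gives each state an owner, Eve or Adam, and a priority $\Omega(q)\in\mathbb N$. A player who cannot move loses. Eve wins an infinite play if the largest priority seen infinitely often is even. Such games are determined. In a *reachability game* all priorities are 1.

A set of configurations is *recognisable* if, for each state, its tuples of stacks form a finite union of products of regular languages.

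**Logics.** In a *$D$-alphabet* $\Sigma$, each letter has a mode $p$ and an effect $e:X\to\{+,-,0\}$. We require $x\in\mathit{push}(p)$ if $e(x)=+$, and $x\in\mathit{pop}(p)$ if $e(x)=-$. The alphabet $\Sigma_D$ has exactly one letter for each such pair $(p,e)$. A word is *legal* if the modes of consecutive letters are related by $\to$.

An *$x$-automaton* is a nondeterministic pushdown automaton without $\varepsilon$-moves that accepts by final state. It treats a letter $(p,e)$ as follows.

1. Its stack is emptied if $x\notin\mathit{live}(p)$, or if the previous letter and this one do not form a legal word.
2. It pushes one symbol if $e(x)=+$. It pops one symbol, or detects the empty stack, if $e(x)=-$. Otherwise it leaves the stack alone. It inspects the stack only when popping.

Let $\mathfrak A_D$ be the class of all $x$-automata for $x\in X$. Their languages are context-free and include all regular languages. With one stack and one unrestricted mode, they are the visibly pushdown automata [2].

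The *matching language* $L_x$ consists of the legal words in all of whose modes $x$ is live, and whose last letter is the first at which the pops of $x$ outnumber its pushes. It is accepted by an $x$-automaton.

Following [4], the formulas of $\mathrm{CTL}[\mathfrak A_D]$ are built from propositions by Boolean connectives, $\mathtt E(\alpha\,\mathtt U^{\mathcal A}\beta)$ and $\mathtt A(\alpha\,\mathtt U^{\mathcal A}\beta)$, where $\mathcal A\in\mathfrak A_D$. They are interpreted over $\Sigma$-labelled transition systems, with $\mathtt E$ and $\mathtt A$ ranging over maximal paths. A path $v_0\xrightarrow{a_1}v_1\xrightarrow{a_2}\cdots$ satisfies $\alpha\,\mathtt U^{\mathcal A}\beta$ if, for some $n$,
$$a_1\cdots a_n\in L(\mathcal A),\qquad v_n\models\beta,\qquad v_i\models\alpha\text{ for all }i<n.$$
The release operators are the duals. We abbreviate $\mathtt{EF}^L\beta=\mathtt E(\mathtt{tt}\,\mathtt U^L\beta)$ and $\mathtt{AG}^L\beta=\neg\mathtt{EF}^L\neg\beta$, omit the superscript $\Sigma^*$, and put $\mathtt{EX}=\mathtt{EF}^\Sigma$ and $\mathtt{AX}^a=\mathtt{AG}^{\{a\}}$.

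The logic $\mathrm{PDL}+\mathfrak A_D$ is PDL whose programs are regular expressions over tests and automata from $\mathfrak A_D$. Both logics contain the fragment $\mathrm{EF}_D$ over $\Sigma_D$, whose only temporal operators are $\mathtt{EF}^L$ for $L$ a single letter, $\Sigma$, $\Sigma^*$ or a matching language.

*Example.* The *ordered* discipline has stacks and modes $1,\dots,d$, allows all switches, and has
$$\mathit{live}(i)=\mathit{push}(i)=\{i,\dots,d\},\qquad \mathit{pop}(i)=\{i\}.$$
Take $d=2$ and read the stacks as the buffers of a pipeline. In mode 1, the letter $a$ puts an item into buffer 1, and $b$ moves an item from buffer 1 to buffer 2. In mode 2, the letter $c$ consumes an item from buffer 2. Let $Z_i$ be the set of words after which buffer $i$ is empty. Then
$$\mathtt{AG}^{Z_1}\mathtt{AX}^b\mathtt{ff}\ \wedge\ \mathtt{AG}^{Z_2}\mathtt{AX}^c\mathtt{ff}\ \wedge\ \mathtt{AG}^{\overline{Z_1}}\mathtt{AX}^c\mathtt{ff}$$
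says that neither buffer underflows and that the consumer waits until buffer 1 is drained. The letter $b$ is a return for $Z_1$ and a call for $Z_2$.

## 3 Related Formalisms

PDL is decidable with the program $a^nb^n$ [15]. It is undecidable with $a^nba^n$ [13], and with $a^nb^n$ and $b^na^n$ together [12]. Harel and Raz [14] found larger decidable classes, and Löding, Lutz and Serre [17] treated all visibly pushdown programs over a fixed partition. The satisfiability procedures for extended CTL [4] and for the fixpoint logic of Bruse and Lange [6] also use one partition.

Göller and Nowotka [11] showed that PDL with bounded-phase multi-stack automata as programs is undecidable. There each program has its own phase bound, and programs may overlap along a path. Here the letters reveal one schedule, which all programs share.

Seth [23] solved bounded-phase parity games, and Atig et al. [3] showed them non-elementary when the bound is part of the input. Meyer and van der Wall [19] determined the complexity of context-bounded, phase-bounded and ordered games. The ordered tree-pushdown systems of Clemente et al. [8] give a general sufficient condition for decidability, which also covers higher-order stacks. These are the results closest to our upper bound, and they give sharper complexity bounds for their classes. Tree-width [18] and split-width [9] unify the results on reachability and linear time.

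Our proofs borrow Walukiewicz's method of claims [24], the summary construction of Alur and Madhusudan [2], and the breakpoint construction [20]. Letting one player guess data that the other may challenge is a standard device in lower bounds. We use the following results without proof.

**Theorem 3.1.**

1. *In a parity game on a pushdown system, the winning regions are regular and computable in exponential time* [7, 22, 24].
2. *Halting is undecidable for two-counter machines started with zero counters. It is $\Sigma^1_1$-hard to decide whether a nondeterministic such machine has a* recurring *computation, one that visits its initial instruction infinitely often* [1].
3. *Given a finite set of tiles with horizontal, vertical and border constraints, it is undecidable whether they tile some finite rectangle* [10].

## 4 Relays

A *link* is a pair $(p,\{x,y\})$ with distinct $x,y\in\mathit{live}(p)$. For a set $W$ of links and a stack $y$ we define a directed graph $H_y(W)$. Its vertices are the pairs $(p,x)$ such that $(p,\{x,y\})\in W$ or $x=y\in\mathit{live}(p)$. Between vertices there are

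- *switch edges* $(p,x)\to(p',x)$, if $p\to p'$;
- *handover edges* $(p,x)\to(p,z)$, if $z\in\mathit{push}(p)$ and $(p,\{x,z\})\in W$.

A vertex $(p,x)$ is a *goal* if $x\ne y$ and $y\in\mathit{pop}(p)$. It is *dead* if no goal is reachable from it in zero or more steps.

Think of two pieces of data, one on $x$ and one on $y$. A path in $H_y(W)$ leaves the second in place and may replace the first by a copy on another stack. At a goal, the second can be read without destroying the first.

**Definition 4.1.** A *relay* is a nonempty set $W$ of links such that, for all $(p,\{x,y\})\in W$, neither is $(p,x)$ dead in $H_y(W)$ nor is $(p,y)$ dead in $H_x(W)$.

**Theorem 4.2.** *For every discipline $D$ the following are equivalent.*

1. *$D$ has no relay.*
2. *The winner of $D$-games is decidable.*
3. *The winner of reachability $D$-games is decidable.*
4. *The winning regions of all $D$-games are recognisable.*
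5. *Model checking $D$-systems against the modal $\mu$-calculus is decidable.*
6. *Satisfiability is decidable for $\mathrm{CTL}[\mathfrak A_D]$ and $\mathrm{PDL}+\mathfrak A_D$ over every $D$-alphabet.*
7. *Satisfiability is decidable for $\mathrm{EF}_D$.*

This is the combination of Thms. 5.1, 5.3, 6.1 and 6.3 and Cor. 5.5. We first show that the criterion is easy to use. Let $W\ominus y$ be $W$ without the links $(p,\{x,y\})$ for which $(p,x)$ is dead in $H_y(W)$.

**Proposition 4.3.** *The existence of a relay is decidable in polynomial time. If there is none, then a sequence of operations $\ominus y$, no longer than the number of links, turns the set of all links into $\emptyset$.*

*Proof.* Start from all links and apply operations $\ominus y$ as long as one of them removes something. The result is empty or a relay. If $V\subseteq W$ is a relay, then $H_y(V)$ is a subgraph of $H_y(W)$, so $V\subseteq W\ominus y$. Hence the result contains every relay. □

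The *$k$-phase* discipline has the modes $(i,x)$ for $1\le i\le k$ and $x\in X$. In $(i,x)$ all stacks are live and may be pushed, and only $x$ may be popped. The proper switches are $(i,x)\to(i+1,x')$. It subsumes the restriction to $k$ contexts.

**Proposition 4.4.** *The $k$-phase and the ordered disciplines have no relay.*

*Proof.* Suppose that $W$ is a relay. Note that every goal of $H_y(W)$ comes from a link in $W$.

For $k$ phases, choose a link in $W$ whose mode $(i,x)$ has the largest $i$. It contains a stack $y\neq x$. Any goal for $y$ that is reachable from it lies in a later phase, a contradiction.

For ordered stacks, let $y$ be the largest stack in any link of $W$. A goal for $y$ lies in mode $y$, so its link contains a larger stack, again a contradiction. □

The *graph* of a computation from empty stacks has the steps as vertices. Its edges join consecutive steps and matching pushes and pops.

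**Proposition 4.5.** *There is a discipline with a relay in which every mode operates on just one stack and the graphs of all computations have bounded tree-width.*

*Proof.* Let $X=\{1,2,3\}$. For $x\ne y$, the mode $\mathit{run}(x,y)$ has live stacks $x,y$ and may push and pop $x$. The mode $\mathit{fill}(z)$ has all stacks live, may push $z$, and may not pop. The proper switches are
$$\mathit{run}(x,y)\to\mathit{fill}(z)\ \text{ for }\{x,y,z\}=X,\qquad \mathit{fill}(z)\to\mathit{run}(x,z)\ \text{ for }x\ne z .$$

The set $W$ of all links is a relay. In $H_y(W)$, the vertices $(\mathit{run}(y,x),x)$ are goals. From $(\mathit{fill}(z),x)$ with $x,z\neq y$, hand over to $z$ if $x\ne z$, and switch to $\mathit{run}(y,z)$. The remaining vertices with $x\neq y$ reach this case along
$$(\mathit{fill}(y),x)\to(\mathit{run}(x,y),x)\to(\mathit{fill}(z),x).$$

For the tree-width, group each stay in a fill mode with the stay in a run mode that follows it. An *epoch* is a maximal sequence of groups that run the same stack. A cell popped in an epoch was pushed in a run mode of that epoch, or during the last fill of the previous epoch. Reassign that fill to the later epoch.

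Every matching edge now lies within an epoch. Each epoch consists of at most three intervals and its matching edges are well nested, so it has bounded tree-width. It is attached only at the ends of these intervals, and only to epochs whose index differs by at most two. Hence the whole graph has bounded tree-width. □

## 5 Games and Model Checking

**Theorem 5.1.** *If $D$ has no relay, then the winning regions of $D$-games are effectively recognisable. For fixed $D$ the winner can be decided in $(\ell+1)$-EXPTIME, where $\ell$ is the length of the sequence in Prop. 4.3.*

Call $K\subseteq\mathit{live}(p)$ a *$W$-clique at $p$* if $(p,\{x,y\})\in W$ for all distinct $x,y\in K$. A game is *$W$-bounded* if each support $K(q)$ is a $W$-clique at $\mu(q)$. The proof removes links by repeated use of one lemma.

**Lemma 5.2.** *Let $W'=W\ominus y$. From a $W$-bounded $D$-game $G$ one can compute a $W'$-bounded $D$-game $G'$ of exponential size with the following property. For every state $q$, the statement "Eve wins $G$ from $(q,\sigma)$" is an exponential-size Boolean combination of statements "Eve wins $G'$ from $(q',\sigma|K(q'))$".*

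Here $G'$ may use emptiness tests, which are then removed as in Sect. 2. That recoding preserves recognisability in both directions.

*Proof.* Deadness always refers to $H_y(W)$. If $x,y\in K(q)$, we say that $x$ is *dead at $q$* when $(\mu(q),x)$ is dead. This includes the case $x=y$. A state $q$ with $y\in K(q)$ is *blocked* if some $x\ne y$ is dead at $q$, and *calm* otherwise. We use four facts.

- **(a)** $K(q)\setminus\{y\}$ is a $W'$-clique at $\mu(q)$. So is $K(q)$, unless $q$ is blocked.
- **(b)** No rule pops $y$ in a blocked state. Otherwise the dead vertex would be a goal.
- **(c)** A dead stack stays dead as long as it and $y$ stay in the support. Indeed, the play follows switch edges, and successors of dead vertices are dead.
- **(d)** If some $x$ is dead at $q$ and a rule from $q$ pushes or pops $z$, then $z$ is dead at $q$. Indeed, $z\in\mathit{push}(\mu(q))$ and $K(q)$ is a $W$-clique. So $z=x$, or there is a handover edge from $x$ to $z$.

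*Sealing and opening.* During a play of $G$ we divide the content of $y$ into an *exposed* top part and a list of nonempty *blocks* beneath it. Initially everything is exposed, and pushed cells join the exposed part. At the start and after each move we do the following.

- If the state is blocked and the exposed part is nonempty, it is *sealed*: it becomes the topmost block.
- If the state is calm, the exposed part is empty and there is a block, the topmost block is *opened*: it becomes the exposed part.
- If $y$ is not in the support, all blocks are discarded.

Afterwards the exposed part is empty in blocked states. In calm states it is empty only if $y$ is. By (b), the blocks therefore have no influence on which rules are enabled.

The key point is that a block can be opened in only finitely many situations.

*Claim 1.* Suppose that a block is sealed at $(q_0,\sigma_0)$ and opened at $(q_m,\sigma_m)$. Let $F$ be the set of stacks other than $y$ that lie in all of $K(q_0),\dots,K(q_m)$. Then $\sigma_m$ agrees with $\sigma_0$ on $F$ and is empty outside $F\cup\{y\}$. Moreover, $F\cup\{y\}$ is a $W'$-clique at every $\mu(q_i)$.

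The stack $y$ stays in the support throughout. We show that some stack is dead at each $q_i$ with $i<m$. Until the first push on $y$, our block is topmost and nothing is exposed. A calm state would open it, so all these states before $q_m$ are blocked. The first push on $y$, if there is one, is thus made in a blocked state. By (d) and (c), $y$ itself is dead from then on.

By (d), any $z\neq y$ that is pushed or popped in the segment is dead at that moment. Since $q_m$ is calm, (c) shows that $z$ leaves the support later in the segment. So the stacks in $F$ are never touched. Every other $z\ne y$ is untouched after the last time it is outside the support, and hence ends empty. Finally, by (c) no stack in $F$ is ever dead in the segment, which gives the clique property. This proves Claim 1.

The *outcome* of such a block is $(q_m,F,n)$, where $n$ is the largest priority of $q_1,\dots,q_m$. It belongs to the finite set $O(q_0)$ of all triples $(q,F,n)$ such that

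- $q$ is calm, $F\subseteq (K(q_0)\cap K(q))\setminus\{y\}$, and $n$ is a priority of $G$;
- there is a $\to$-path from $\mu(q_0)$ to $\mu(q)$ at all of whose modes $F\cup\{y\}$ is a $W'$-clique.

*The game $G'$.* Its main positions are triples $(q,\sigma,\kappa)$, with the owner and priority of $q$. Here $\sigma(y)$ holds only the exposed part. The record $\kappa$ is $\bot$ if there is no block. Otherwise it is $(R,F,n)$, where $R$ is a set of outcomes claimed for the topmost block, and $F,n$ describe the play since it was sealed.

The owner picks an enabled rule of $G$, leading to $(q',\sigma')$. Let $\kappa'$ be $\kappa$ with $F$ replaced by $F\cap K(q')$ and $n$ by $\max(n,\Omega(q'))$. Updates leave $\bot$ unchanged. There are four cases.

1. If $y\notin K(q')$, play moves to $(q',\sigma',\bot)$.
2. If $q'$ is calm, $\sigma'(y)=\varepsilon$ and $\kappa'=(R,F,n)$, the play ends. Eve wins iff $(q',F,n)\in R$.
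3. If $q'$ is blocked and $\sigma'(y)\ne\varepsilon$, Eve *claims* a set $R'\subseteq O(q')$. Adam has two options.
   - He *accepts*. Play moves to $(q',\sigma'|K,(R',K,0))$, where $K=K(q')\setminus\{y\}$.
   - He *picks* some $(q'',F',n')\in R'$. Play passes through a position of priority $\max(\Omega(q'),n')$ to $(q'',\sigma'|(F'\cup\{y\}),\kappa'')$. Here $\kappa''$ is $\kappa'$ with $F$ replaced by $F\cap F'$ and $n$ by $\max(n,n')$.
4. Otherwise play moves to $(q',\sigma',\kappa')$.

All other auxiliary positions have priority 0. For a configuration $(q,\sigma)$ of $G$, we start $G'$ at $(q,\sigma,\bot)$, unless $q$ is blocked and $\sigma(y)\neq\varepsilon$. Then we start with case 3, applied to $(q,\sigma)$ and the record $\bot$.

*Claim 2.* The two games have the same winner.

Let player $P$ win $G'$ with a strategy $\xi$. While playing $G$, $P$ maintains for the current play $\pi$ a play $\lambda(\pi)$ of $G'$ that is consistent with $\xi$. It ends in the position made of the current configuration without its blocks and the record of the topmost block. $P$ chooses rules as $\xi$ does. A move that neither seals nor opens a block is appended to $\lambda(\pi)$.

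When a block is sealed, $P$ assigns it a set $R'$.

- If $P$ is Eve, it is the claim prescribed by $\xi$.
- If $P$ is Adam, it is the set of outcomes in $O(q')$ that $\xi$ does not pick in answer to any claim at this point.

In both cases, claiming $R'$ and accepting it is consistent with $\xi$. These moves are appended.

Suppose that the block is later opened with outcome $\tau$. The same move ends $G'$ by case 2, and $P$ wins that play. Thus $\tau\in R'$ if $P$ is Eve, and $\tau\in O(q')\setminus R'$ if $P$ is Adam. In both cases some claim followed by the pick $\tau$ is consistent with $\xi$ at the point of sealing. Cut $\lambda(\pi)$ back to that point and append these moves. By Claim 1, the position reached is the required one.

If $\pi$ ends with a player stuck, the same player is stuck in $\lambda(\pi)$, so it is not $P$. Let $\pi$ be infinite. Its segments from a sealing to the corresponding opening are finite, and any two are nested or disjoint. Each move lies in finitely many of them. Hence the plays $\lambda$ converge to an infinite play consistent with $\xi$, in which each maximal segment is replaced by a pick that shows its largest priority. The largest priority seen infinitely often is the same as in $\pi$. So $P$ wins $\pi$, and determinacy gives Claim 2.

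*Claim 3.* $G'$ can be implemented as a $W'$-bounded $D$-game.

The state $(q,\kappa)$ has mode $\mu(q)$. Its support is $K(q)\setminus\{y\}$ if $q$ is blocked, and $K(q)$ otherwise. These are $W'$-cliques by (a). Cases 1, 2 and 4 need only the chosen rule and an emptiness test.

Case 3 arises only from a switch out of a calm state, or from a push on $y$ in a blocked state. Such rules are always enabled, and the case can be recognised before the rule is executed. So we let the players make the claim and the answer first, in the old mode and with the old support.

If Adam accepts, one switch leads to the new main position. If he picks $(q'',F',n')$, we switch to mode $\mu(q')$ with support $F'\cup\{y\}$ and perform the pending push, if any. We then follow, with this support, a path of modes as in the definition of $O(q')$. A last switch enlarges the support to $K(q'')$. All supports used are $W'$-cliques, and there are exponentially many states. This proves Claim 3.

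When $G'$ starts with case 3, Eve wins iff for some claim she wins after acceptance and after every pick. This is a Boolean combination of the required form. □

*Proof (of Thm. 5.1).* Every $D$-game is bounded by the set of all links. By Prop. 4.3, $\ell$ applications of Lemma 5.2 give an $\emptyset$-bounded game of $\ell$-fold exponential size. Its supports contain at most one stack. It is therefore an ordinary pushdown game, in which erasing is a loop of pops with priority 0. Apply Thm. 3.1(1) and translate the winning regions back. □

We turn to the lower bound.

**Theorem 5.3.** *If $D$ has a relay, then reachability $D$-games are undecidable, even from empty stacks. Moreover, one of them has a winning region that is not recognisable.*

Fix a relay $W$. The games below have supports $K(q)=\mathit{live}(\mu(q))$, and all states belong to Eve unless stated otherwise. A win is implemented as a dead end of the opponent.

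*Tokens.* Each stack cell carries a name in $\{1,2,3\}$ and is marked or unmarked. A *token* has a name, a stack and a value $n\in\mathbb N$. It consists of the topmost $n$ cells with its name on its stack. The lowest of these is marked and the others are not. The control state stores the name, the stack, and whether $n=0$.

To increment a token, push a cell with its name, marked if the value was 0. To decrement a positive token, pop until a cell with its name has been removed. The mark tells whether the value is now 0.

The game holds two tokens with different names. They are *linked* if the current mode and their stacks form a link in $W$.

*Fetching.* Let $s$ on $x$ and $t$ on $y$ be linked in mode $p$. To *fetch* $t$, the game follows a fixed path in $H_y(W)$ from $(p,x)$ to a goal. A switch edge is executed as a switch, and both tokens survive it.

On a handover edge to $z$, Eve creates a token $s'$ on $z$ with the third name and value 0. She increments it as often as she likes. Then Adam chooses between two options.

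- He *goes on*. The token $s$ is forgotten, $s'$ takes its place, and the path is continued.
- He *objects*. The token $t$ is forgotten, and the fetch ends with the tokens $s$ and $s'$.

However the fetch ends, the two remaining tokens are linked. If it reaches the goal, then $t$ can be incremented or decremented without harming the other token, which lies on a different stack.

An objection should be settled by comparing $s$ with $s'$. That comparison needs fetches too, and hence further comparisons. The next lemma shows that this recursion can be made to terminate.

**Lemma 5.4.** *There is a subgame, the* equality test*, with the following properties when started on two linked tokens. If their values are equal, Eve can force a win in finitely many steps. If they differ, Adam can force that either he wins in finitely many steps or Eve increments a new token forever.*

*Proof.* Each token has a *debt* of 0 or 1, kept in the control state. Its *balance* is its value minus its debt. The initial tokens and all new tokens have debt 0. The test repeats two steps.

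1. If neither token has a debt, inspect their values. If both are zero, Eve wins. If exactly one is zero, Adam wins. Otherwise both tokens get debt 1.
2. Take a token $t$ with a debt and fetch it. If the fetch reaches its goal, decrement $t$ and cancel its debt. If it ends by an objection, continue with the two remaining tokens.

Each execution of step 2 lowers the number of tokens with a debt, since $t$ either pays or is forgotten. Hence the inspection in step 1 occurs at least once in every two iterations. Each inspection ends the game or lowers both balances by one. Balances are never negative, and step 2 does not change the balance of an existing token.

If the values are equal, Eve gives every new token the common balance. The balances stay equal and reach zero together.

If they differ, Adam keeps the balances different without raising their minimum. At a handover he can keep the new token together with either old one. He keeps the old token of smaller balance, unless the new token has that same balance. In that case he keeps the other. If Eve completes every new token, an inspection eventually finds exactly one zero. □

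*Proof (of Thm. 5.3).* Let $C$ be a nondeterministic two-counter machine. The reachability game $G_C$ starts with empty stacks and two linked tokens of value 0, which represent the counters. Eve chooses applicable instructions, and zero tests are read from the control state. For an increment or a decrement, the token concerned is fetched and updated.

An objection in this *main part* starts the equality test on $s$ and $s'$, from which play never returns. Eve wins when $C$ halts.

If $C$ can halt, Eve follows a halting computation and always gives $s'$ the value of $s$. She wins by Lemma 5.4. Conversely, let her have a winning strategy, and let Adam object in the main part exactly when $s'$ and $s$ differ. By Lemma 5.4 this never happens. So the play simulates a halting computation, and Thm. 3.1(2) gives undecidability.

Finally, start the equality test on two stacks that contain only tokens of values $m$ and $n$. Eve wins iff $m=n$. A finite union of products that contains all pairs $(n,n)$ also contains a pair with $m\ne n$. So her winning region is not recognisable. □

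**Corollary 5.5.** *Model checking $D$-systems against the modal $\mu$-calculus is elementary if $D$ has no relay, and undecidable otherwise.*

*Proof.* The usual model-checking game adds a subformula to the control state, so it is a $D$-game. Conversely, the winning region of a reachability game is definable in the $\mu$-calculus. □

## 6 Satisfiability

**Theorem 6.1.** *If $D$ has no relay, then satisfiability for $\mathrm{CTL}[\mathfrak A_D]$ and for $\mathrm{PDL}+\mathfrak A_D$ is decidable in elementary time.*

We treat both logics at once. A *program* is a disjoint union of $x$-automata, for possibly different $x$, with additional *test transitions*. A test transition reads no letter, is enabled where a given formula holds, and empties the stack. The usual construction turns regular expressions over $\mathfrak A_D$ and tests into programs. It therefore suffices to decide $\mathrm{CTL}[\mathfrak A_D]$ with programs allowed under $\mathtt E$.

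Let $D^\circ$ be $D$ with one more mode, which has no live stack and has switches to and from all modes. It has the same links and the same graphs $H_y(W)$ as $D$, so it has no relay either.

**Lemma 6.2.** *Given finitely many programs, a $D^\circ$-system of exponential size can read a word and keep in its control state the set of current states of a collection of runs. On each letter all runs are continued in all possible ways. Between letters the system may*

- *start runs with empty stack;*
- *delete the runs that are in given states;*
- *close the collection under given test transitions;*
- *overwrite a finite tag, regarded as part of the state, on all runs of a given automaton.*

*Moreover, every $x$-automaton has an equivalent complete deterministic $x$-automaton of exponential size.*

*Proof.* We use the summaries of [2], one for each stack. On a letter $(p,e)$ the system switches to $p$ with support $\mathit{live}(p)$, through the new mode if the direct switch is not allowed. It then performs $e$ on its own stacks, omitting pops of empty stacks. Thus, if a run in an $x$-automaton has a nonempty stack, its top symbol was pushed together with the top cell of $x$.

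For each $x$ the control holds a set $\Delta_x$ with a pair $(o,u)$ for each run that is currently in an $x$-automaton. Here $u$ is the state of the run. The *origin* $o$ is $\bot$ if its stack is empty, and $(u_0,\gamma)$ if its top symbol $\gamma$ was pushed from state $u_0$.

On a push, the old $\Delta_x$ is stored in the new cell, and the new origins are recorded. On a pop that retrieves $\Delta$, the new set consists of

- the pairs $(o,u')$ with $(o,u_0)\in\Delta$, $((u_0,\gamma),u)\in\Delta_x$ and a transition from $u$ to $u'$ that pops $\gamma$;
- the pairs $(\bot,u')$ with $(\bot,u)\in\Delta_x$ and a transition from $u$ to $u'$ on the empty stack.

If $x$ is empty, only the second kind occurs. The first rule is correct because, between a push and its pop, the possible continuations of a run do not depend on the lower part of its stack.

Erasing $x$ resets all its origins to $\bot$. New runs and test transitions add pairs with origin $\bot$. All other updates act on the second components only. For a single $x$-automaton, this construction is itself a complete deterministic $x$-automaton. □

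*Proof (of Thm. 6.1).* Let $\varphi$ be given. By Lemma 6.2 we assume that the automata under $\mathtt A$ are complete and deterministic. A *type* $\Phi$ is a set of subformulas of $\varphi$ and of $\mathtt{EX\,tt}$, including those in tests, that respects the Boolean connectives. For each subformula $\mathtt E\theta$ or $\mathtt A\theta$ with $\theta=\alpha\,\mathtt U^{\mathcal A}\beta$, a type issues one *obligation*.

| | in $\Phi$ | not in $\Phi$ |
|---|---|---|
| $\mathtt E\theta$ | existential: fulfil $\theta$ | universal: avoid $\theta$ |
| $\mathtt A\theta$ | universal: fulfil $\theta$ | existential: avoid $\theta$ |

Existential obligations concern some maximal path, and universal ones concern all maximal paths. If all obligations are met in a tree labelled by types, then by induction on formulas each node satisfies exactly the subformulas in its type.

A run of $\mathcal A$ *succeeds* at a node of type $\Phi$ if it is in a final state and $\beta\in\Phi$. Otherwise it *stops* there if $\alpha\notin\Phi$. We use a separate copy of $\mathcal A$ for each subformula and kind of obligation.

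Eve begins the following game by choosing a type that contains $\varphi$. At most one existential obligation is *current*, initially none. A round at type $\Phi$ has four steps.

1. Runs are started for all universal obligations of $\Phi$.
2. Adam may replace the current obligation by an existential obligation of $\Phi$. The runs of the old one are then deleted, and runs of the new one are started.
3. The runs are closed under the tests in $\Phi$. Then the first applicable item is carried out.
   - Eve loses if a run of an obligation to avoid succeeds. She also loses if a run of a universal obligation to fulfil stops, or fails to succeed while $\mathtt{EX\,tt}\notin\Phi$.
   - Eve wins if there is no current obligation, or it is to fulfil and one of its runs succeeds, or it is to avoid and $\mathtt{EX\,tt}\notin\Phi$.
   - All runs that succeeded or stopped are deleted.
4. Eve chooses a letter, which all runs read, and the next type.

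Eve wins an infinite play if every run of a universal obligation to fulfil eventually succeeds, and no obligation to fulfil stays current forever.

For the first condition, tag these runs as new when they start. Whenever no old one is left, emit a signal and retag them all as old [20]. Each start creates exactly one run, so the condition holds iff there are infinitely many signals. The second condition says that infinitely often the current obligation is replaced or is one to avoid. Both are Büchi conditions, and one extra bit combines them. By Lemma 6.2 we have a $D^\circ$-game of doubly exponential size.

Suppose that $\varphi$ has a model. Eve walks through it and plays the true types. Whenever Adam selects an obligation, she chooses a maximal path that witnesses it, and she follows that path until he selects another. She never loses in step 3. An infinite play traces an infinite path of the model, so both winning conditions hold.

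Conversely, fix a winning strategy for Eve. Form the tree whose nodes are the plays consistent with it that end at the start of a round, labelled with her types and letters. A node with $\mathtt{EX\,tt}$ in its type has a child, since Adam can select that obligation. A node without it has none, since Eve would lose in the next round.

So every maximal path is traced by a play that Eve wins, and all universal obligations are met on it. An existential obligation is met on the path where Adam selects it and never replaces it. The tree is therefore a model of $\varphi$. Thm. 5.1 for $D^\circ$ completes the proof. □

**Theorem 6.3.** *If $D$ has a relay, then satisfiability for $\mathrm{EF}_D$ is $\Sigma^1_1$-hard.*

*Proof.* Let $C$ be a nondeterministic two-counter machine. We may assume that it has no halting instruction. Take the game $G_C$ from the proof of Thm. 5.3, and use its states and rules as propositions. For a rule $r$, let $a_r\in\Sigma_D$ consist of the mode of its target and its effect on the stacks.

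Let $\mathit{new}$ be the disjunction of the states in which Eve is incrementing a new token. Let $\mathit{main}$ be that of the states of the main part, and $\mathit{rec}$ that of the main states in which $C$ is at its initial instruction. Put $\varphi_C=q_0\wedge\mathtt{AG}\,\psi$, where $q_0$ is the initial state and $\psi$ is the conjunction of the following.

1. Exactly one state and exactly one rule hold.
2. $q\to\mathtt{AX}^a\bigvee\{r\wedge q' : r\text{ leads from }q\text{ to }q',\ a_r=a\}$, for all $q$ and $a$.
3. $q\to\mathtt{EX\,tt}$ for each state $q$ of Eve, and $q\to\mathtt{EX}\,r$ for each state $q$ of Adam and each rule $r$ from $q$.
4. $r\to\mathtt{AG}^{L_x}\bigvee\{r' : r'\text{ pops }\gamma\text{ from }x\}$, for each rule $r$ that pushes $\gamma$ on $x$.
5. $\mathtt{EF}\,\neg\mathit{new}$.
6. $\mathit{main}\to\mathtt{EX}\,\mathtt{EF}\,\mathit{rec}$.

Suppose that $C$ has a recurring computation. Let Eve follow it, copy correctly, and play equality tests as in Lemma 5.4. Take the tree of resulting plays. Label each node with its state and the last rule used, which is arbitrary at the root. From the node after a push on $x$, a word in $L_x$ leads precisely to a node after the matching pop. This gives (4), and the other conjuncts are immediate.

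Conversely, consider a model. Every path from its initial node spells a play of $G_C$. By (1) and (2) it follows rules, so only pops need checking. The game pops only while it decrements a positive token, so the stack is nonempty. Conjunct (4), applied after the matching push, then forces the right symbol.

All of Adam's rules are switches. By (3) all his moves are present, and no dead end of Eve occurs.

Suppose that some path makes an incorrect copy in the main part. Extend it by the objection and then by Adam's strategy from Lemma 5.4. Use (5) to complete each new token and (3) for the other moves. This reaches a dead end of Eve, a contradiction.

So all copies in the main part are correct. Repeated use of (6) gives a path that visits $\mathit{rec}$ infinitely often. It never leaves the main part, because equality tests do not return. It therefore simulates a recurring computation. Now apply Thm. 3.1(2). □

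We close with an application to ordinary PDL over letters that carry no modes. The case of one edge is due to Koren and Pnueli [15], and that of a two-cycle to Harel, Pnueli and Stavi [12]. The result of [17] covers the graphs with no path of two edges.

**Corollary 6.4.** *Let $E$ be a loop-free directed graph on a finite alphabet $A$. PDL with the programs $\{a^nb^n : n\ge1\}$, for $(a,b)\in E$, is decidable iff $E$ is acyclic.*

*Proof.* Let $E$ be acyclic. Take the stacks $\mathbb Z_3$ and the modes $(i,a,b)\in\mathbb Z_3\times A\times A$. The proper switches are $(i,a,b)\to(i+1,b,c)$ for $c\ne b$. In mode $(i,a,b)$ put

- $\mathit{live}=\mathit{push}=\{i-1,i\}$ and $\mathit{pop}=\{i-1\}$, if $(a,b)\in E$;
- $\mathit{live}=\mathit{push}=\{i\}$ and $\mathit{pop}=\emptyset$, otherwise.

If a relay contains the link at $(i,a,b)$, then a goal for stack $i$ gives a link of the relay at some $(i+1,b,c)$ with $(b,c)\in E$. Repeating this yields an infinite walk in $E$. So there is no relay.

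Annotate words over $A$ as follows. Suppose that the $j$-th maximal block of equal letters consists of $b$'s and follows a block of $a$'s, where $a=b$ for the first block. Its letters get mode $(j,a,b)$. They push on $j$, and they pop $j-1$ if $(a,b)\in E$, all indices being taken modulo 3.

The correctly annotated words form a regular language, so a PDL formula can forbid all other paths from the root. On factors of such words, $a^nb^n$ is the union of three languages, the $i$-th accepted by an $i$-automaton that counts the $a$'s pushed on $i$. Replace each letter by the union of its annotated versions and each program $a^nb^n$ by this union. The translation preserves satisfiability: unravel a model into a tree, and add or drop the annotations. Thm. 6.1 applies.

Now let $a_0,\dots,a_{k-1}$ be a cycle, with indices modulo $k$. We use the mirror argument of [12, 13] to reduce from Thm. 3.1(3).

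One regular diamond with tests asks for a finite path $a_0^{n_0}a_1^{n_1}\cdots a_h^{n_h}$ with all $n_j\ge2$. A proposition $m$ holds on it exactly at the boundaries of blocks, and every other node carries one tile. The blocks are read as rows, alternately from left to right and from right to left. The diamond also checks the horizontal and border constraints.

Let $L$ be the union of the programs of the cycle. At all reachable nodes we require $m\to[L]m$ and $\neg m\to[L]\neg m$. For each tile $t$ we also require $t\to[L]\bigvee t'$, where $t'$ ranges over the tiles allowed above $t$.

The first two conditions exclude $n_j<n_{j+1}$ and $n_j>n_{j+1}$, respectively. So all rows have equal length, and $L$ joins vertically adjacent cells. A model therefore contains a tiled rectangle. Conversely, a tiled rectangle written along a line is a model. □

## 7 Conclusion and Further Work

For every discipline, a single polynomial-time test decides whether games, $\mu$-calculus model checking and non-regular satisfiability are decidable. Several incompatible visibly pushdown structures can coexist in a decidable logic, while bounded tree-width does not guarantee decidability.

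The classification concerns disciplines, which permit operations but never force them. It does not classify arbitrary context-free programs, whose stacks may for instance be forced to move in lockstep. A natural next step is to allow stacks to be copied at a switch.

The height of the exponential tower in Thm. 5.1 cannot be bounded independently of $D$ [3], but we do not claim that $\ell+1$ is optimal. It would be interesting to read the exact complexity off the discipline, and to extend the criterion to higher-order stacks.
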